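\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{notation}{Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfq}{\mathfrak{q}}
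\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\MM}{\mathsf{M}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\setlist{nosep}

\begin{document}

\title{The Alekseevskii conjecture for generalised Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of the generalised Alekseevskii conjecture for the generalised Ricci flow: every homogeneous expanding generalised Ricci soliton is diffeomorphic to a Euclidean space and has a simply transitive solvable group of symmetries. There is no restriction on the dimension, on the transitive group or on the closed three-form $H$. The proof rests on a component of the soliton equations which is a sum of squares. It forces $H$ to live on the nilradical and reduces the remaining problem to the theorem of B\"ohm and Lafuente on Einstein manifolds. As a result, the homogeneous expanding solitons are exactly certain explicit Abelian extensions of solitons on nilpotent Lie groups. We deduce that homogeneous expanding pluriclosed solitons are solvmanifolds, and we make the classification explicit in four dimensions.
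\end{abstract}
\maketitle

\section{Introduction}

The generalised Ricci flow deforms a Riemannian metric $g$ together with a closed three-form $H$. It is the Ricci flow of generalised metrics on exact Courant algebroids, and it arises in physics as the renormalisation group flow of a sigma model \cite{GS}. Up to diffeomorphisms, it also contains the pluriclosed flow of complex geometry \cite{ST}. Its expanding solitons are the natural candidates for the long-time behaviour of immortal solutions, so one would like to know the homogeneous ones.

For $H=0$ the answer is known. The Alekseevskii conjecture asserts that a homogeneous Einstein manifold of negative scalar curvature is diffeomorphic to $\bR^n$, and the generalised Alekseevskii conjecture asserts the same for homogeneous expanding Ricci solitons. The two statements were linked in \cite{LL,HPW,J}, and the conjecture was proved by B\"ohm and Lafuente \cite{BL2}. Together with the work of Lauret \cite{La2}, this reduces homogeneous expanding Ricci solitons to nilpotent Lie groups.

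Such rigidity results need not survive the introduction of a three-form. Homogeneous Ricci-flat manifolds are flat, and Garcia-Fernandez and Streets \cite{GS} asked whether homogeneous Bismut Ricci-flat manifolds are likewise Bismut flat. Podest\`a and Raffero \cite{PR1} showed that they are not, and many more compact counterexamples are given in \cite{LW}. The three-form can also compensate for a compact factor when the Einstein constant is negative, see Example \ref{ex:S3}. This leads to the question which we answer here: is every homogeneous expanding generalised Ricci soliton diffeomorphic to $\bR^n$, and is it a solvmanifold?

The first expanding solitons with $H\neq0$ are due to Fusi, Lafuente and Stanfield \cite{FLS1}. They obtained them as limits of the flow on nilpotent Lie groups, classified them there in low dimensions, and continued the study of the homogeneous flow in \cite{FLS2}. Chen, Chen and Zhu \cite{CCZ1,CCZ2} have investigated algebraic solitons, the harmonicity of their torsion and their solvable extensions, and Mucciante \cite{Mu} has treated solvable groups of low dimension. To our knowledge, it has remained open whether a homogeneous expanding soliton with $H\neq0$ must have a transitive solvable group at all, or even be contractible.

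We show in Theorem \ref{th:main} that both statements hold in every dimension. We then obtain in Theorem \ref{th:class} a normal form: up to scale, the homogeneous expanding solitons are the extensions of a nilpotent soliton by commuting symmetric derivations which annihilate $H$. The new content of the normal form is that it covers all homogeneous spaces. For algebraic solitons on solvable groups it should be compared with \cite{CCZ2}, and we claim no priority in that case. Corollary \ref{co:pluriclosed} gives the corresponding result for pluriclosed solitons, and Corollary \ref{co:4d} treats dimension four.

One step of our proof parallels an idea of Cort\'es, Freibert and Galdeano \cite{CFG}. They write the generalised Einstein equation on a Lie algebra as a quadratic expression in the bracket and in $H$. In the directions orthogonal to the commutator ideal this expression is a sum of squares. Hence $H$ has no component in these directions, and the whole problem reduces to the ideal. For an expanding soliton the sum of squares is no longer zero, and for a general transitive group the relevant ideal is the nilradical $\mfn$, whose quotient need not be Abelian. We show in Proposition \ref{pro:squares} that one recovers a vanishing sum of squares by adding a suitably weighted component of the equation along $\mfn$. This gives the reduction to the nilradical in Theorem \ref{th:reduction}.

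The choice of the weight follows Lauret's proof that Einstein solvmanifolds are standard \cite{La1}. For $H=0$, Theorem \ref{th:reduction} is the structure theorem of Lafuente and Lauret \cite{LL}, whose scheme of proof we adapt. A moment map formula for the generalised Ricci curvature appears in \cite{FLS1}, for a non-reductive group. We work instead with the reductive group $\mathrm{O}(\mfn\oplus\mfn^*)$, which is familiar from T-duality, cf.\ \cite{SV}, and to which geometric invariant theory applies. After the reduction, $H$ has disappeared from the equations transverse to $\mfn$. These can then be realised on an auxiliary Einstein manifold. The two deep results which we use without proof are stated as Theorems \ref{th:GIT} and \ref{th:BL}.

Some questions remain. We do not determine which nilpotent Lie algebras carry solitons, a problem which is open already for $H=0$. Nor do we study whether rescalings of an arbitrary immortal homogeneous solution converge to the solitons found here. It would also be interesting to extend the results to transitive Courant algebroids.

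In Section \ref{sec:equations} we turn the soliton equations into algebraic equations on $\mfm\oplus\mfm^*$, where $\mfm$ is the tangent space. Section \ref{sec:reduction} contains the reduction to the nilradical, and Section \ref{sec:main} the proofs of the main theorems. The two applications are given in Section \ref{sec:applications}.

\section{The soliton equations on homogeneous spaces}\label{sec:equations}

\subsection{Generalised Ricci solitons}
All manifolds are connected. Let $(M,g)$ be a Riemannian manifold and $H$ a closed three-form on $M$. Forms carry the inner product for which the products $e^{i_1}\wedge\dots\wedge e^{i_k}$, $i_1<\dots<i_k$, of an orthonormal coframe are orthonormal. We set $H^2(x,y):=2\langle x\hook H,y\hook H\rangle$. The generalised Ricci flow is
\begin{equation*}
\partial_tg=-2\Ric+\tfrac12H^2\,,\qquad \partial_tH=-dd^*H\,.
\end{equation*}
Solutions which move by diffeomorphisms and by a simultaneous rescaling of $g$ and $H$ lead to the following notion \cite{FLS1,PR2}:
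\begin{definition}
The triple $(M,g,H)$ is a \emph{generalised Ricci soliton} if there are $\lambda\in\bR$ and a vector field $X$, called a \emph{soliton field}, such that
\begin{equation}\label{eq:soliton}
\Ric-\tfrac14H^2=\lambda g+\tfrac12\cL_Xg\,,\qquad dd^*H=2\lambda H+\cL_XH\,.
\end{equation}
It is \emph{expanding} if $\lambda<0$. It is \emph{homogeneous} if its \emph{symmetries}, i.e.\ the isometries preserving $H$, act transitively.
\end{definition}
Replacing $(g,H)$ by $(sg,sH)$ with $s>0$ replaces $\lambda$ by $\lambda/s$. Unless stated otherwise, we therefore normalise expanding solitons by $\lambda=-1$.

\begin{example}\label{ex:S3}
Let $M$ be the product of the unit sphere $S^3$ and a hyperbolic space with Einstein constant $-1$, and let $H=\sqrt6\,\mathrm{vol}_{S^3}$. Then $H$ is parallel and $\Ric-\frac14H^2=-g$. So the first equation in \eqref{eq:soliton} does not make a homogeneous space contractible, even if $H$ is harmonic.
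\end{example}

For a Lie group $G$ acting effectively on $M$, we write $x^*$ for the vector field generated by $x\in\mfg$. We say that a vector field $X$ \emph{normalises} $\mfg$ if $[X,x^*]$ is again generated by an element of $\mfg$ for all $x\in\mfg$.

\begin{definition}
A connected Lie group $G$ acting effectively and transitively by symmetries on a soliton is \emph{adapted} if its stabilisers are compact and some soliton field normalises $\mfg$.
\end{definition}

The next observation goes back to Jablonski \cite{J} when $H=0$.
\begin{lemma}\label{le:adapted}
The identity component $G$ of the symmetry group of a homogeneous soliton is adapted.
\end{lemma}
\begin{proof}
The group $G$ is closed in the isometry group, so its stabilisers are compact. By \eqref{eq:soliton}, the tensors $\cL_Xg$ and $\cL_XH$ are $G$-invariant. Hence $[X,x^*]$ preserves $g$ and $H$ for all $x\in\mfg$. As a Killing field of a complete metric it is complete, so it is generated by an element of $\mfg$.
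\end{proof}

\subsection{Homogeneous solitons and derivations}
\begin{notation}
Let $M=G/K$ be an effective homogeneous space with $G$ connected and $K$ compact, and let $g$ and $H$ be invariant. The Killing form $B$ of $\mfg$ is negative definite on $\mfk$. We identify the tangent space at $o=eK$ with the $B$-orthogonal complement $\mfm$ of $\mfk$, and we use $g$ to identify bilinear forms on $\mfm$ with endomorphisms. For an endomorphism $P$ of a Euclidean space, $P^t$ is its transpose, $P^S:=\frac12(P+P^t)$, and $P\cdot T$ is its natural action on a tensor $T$. Thus
\begin{equation*}
(P\cdot H)(x,y,z)=-H(Px,y,z)-H(x,Py,z)-H(x,y,Pz)\,.
\end{equation*}
\end{notation}
For an orthonormal basis $(e_i)$ of $\mfm$, we set
\begin{equation}\label{eq:Ric0}
\MM(x,x):=-\tfrac12\sum_{i,j}g([x,e_i]_\mfm,e_j)^2+\tfrac14\sum_{i,j}g([e_i,e_j]_\mfm,x)^2\,,\qquad \Ric^0:=\MM-\tfrac12B|_\mfm\,.
\end{equation}
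Let $d:\Lambda^2\mfm^*\to\Lambda^3\mfm^*$ be given by $db(x,y,z)=-\sum_{\mathrm{cyc}}b([x,y]_\mfm,z)$, which is the exterior derivative on invariant forms. Let $\partial$ be the transpose of this linear map. Finally, define $Z\in\mfm$ by $g(Z,x)=\tr\ad_x$. The vector $Z$ is fixed by $K$, and we also write $Z$ for the $G$-invariant vector field that it determines.

\begin{lemma}\label{le:Z}
We have $\Ric=\Ric^0+\frac12\cL_Zg$ and $d^*H=\partial H+Z\hook H$.
\end{lemma}
\begin{proof}
Since $(\cL_Zg)(x,x)=-2g([Z,x]_\mfm,x)$, the first formula is \cite[Corollary 7.38]{Be}. For the second, let $b$ be an invariant two-form and define an invariant vector field $Y$ by $g(Y,x)=\langle x\hook H,b\rangle$. Then
\begin{equation*}
\langle H,db\rangle-\langle d^*H,b\rangle=\operatorname{div}Y=-\tr\ad_Y=-\langle Z\hook H,b\rangle\,.
\end{equation*}
The claim follows because $d^*H$, $\partial H$ and $Z\hook H$ are all invariant.
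\end{proof}
The formula for $\Ric$ holds for every $\Ad(K)$-invariant complement of $\mfk$, and also for actions which are not effective. For later use, we evaluate it on semidirect products.

\begin{lemma}\label{le:semidirect}
Let $\mfg=\mfu\ltimes\mfn$ with $\mfn$ nilpotent, $\mfu=\mfk\oplus\mfh$ and $\mfm=\mfh\oplus\mfn$, where $\mfh\perp\mfn$. Set $\theta(y):=\ad_y|_\mfn$ for $y\in\mfu$, and let $(y_i)$ be an orthonormal basis of $\mfh$. Then, for $y\in\mfh$ and $x\in\mfn$,
\begin{gather*}
\Ric^0(y,y)=\Ric^0_\mfu(y,y)-\tr\bigl((\theta(y)^S)^2\bigr)\,,\qquad \Ric^0(y,x)=-\tfrac12\tr\bigl(\theta(y)^t\ad_x|_\mfn\bigr)\,,\\
\Ric^0|_\mfn=\Ric_\mfn+\tfrac12\sum_i[\theta(y_i),\theta(y_i)^t]\,.
\end{gather*}
Here $\Ric^0_\mfu$ is given by \eqref{eq:Ric0} for $\mfu=\mfk\oplus\mfh$, and $\Ric_\mfn$ is the Ricci tensor of $(\mfn,g)$.
\end{lemma}
\begin{proof}
Split the sums in \eqref{eq:Ric0} according to $\mfm=\mfh\oplus\mfn$. Then use that $B(\cdot,\mfn)=0$ and $B(y,y)=B_\mfu(y,y)+\tr(\theta(y)^2)$.
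\end{proof}

\begin{proposition}\label{pro:algebraic}
Consider the following equations for a derivation $D$ of $\mfg$ which preserves $\mfk$, and hence $\mfm$:
\begin{equation}\label{eq:algebraic}
\Ric^0-\tfrac14H^2=-\id+(D|_\mfm)^S\,,\qquad d\partial H=-2H-D\cdot H\,.
\end{equation}
\begin{enumerate}[(a)]
\item If $(M,g,H)$ is an expanding soliton and $G$ is adapted, then \eqref{eq:algebraic} has a solution $D$ such that the maps $e^{tD}$ integrate to automorphisms $\alpha_t$ of $G$ with $\alpha_t(K)=K$.
\item If $M$ is simply connected and $D$ solves \eqref{eq:algebraic}, then $(M,g,H)$ is an expanding soliton. It has a soliton field which normalises every $D$-invariant subalgebra of $\mfg$.
\end{enumerate}
\end{proposition}
\begin{proof}
A derivation is skew-symmetric for $B$, so it preserves $\mfm$ if it preserves $\mfk$. Such a derivation integrates to automorphisms of the universal cover $\tilde G$, which induce a flow on the universal cover $\tilde M$. Its generator $X_D$ vanishes at the base point and satisfies $[X_D,x^*]=-(Dx)^*$. For an invariant tensor $T$, the tensor $\cL_{X_D}T$ is invariant and equals $-D\cdot T$ at the base point. By Lemma \ref{le:Z} and $\cL_ZH=d(Z\hook H)$, the equations \eqref{eq:algebraic} therefore say that $X_D+Z$ is a soliton field on $\tilde M$. Since $Z$ commutes with all $x^*$, this proves (b).

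For (a), let $X$ be a soliton field normalising $\mfg$. After subtracting some $x^*$ from $X$, the field $X':=X-Z$ vanishes at $o$. Then $[X',x^*]=-(Dx)^*$ defines a derivation $D$ preserving $\mfk$. On $\tilde M$, the field $X'-X_D$ is invariant and has a zero, so it vanishes. Hence $D$ solves \eqref{eq:algebraic}. Moreover $X'$ is complete, and conjugation by its flow gives the automorphisms $\alpha_t$.
\end{proof}

\subsection{A reformulation on $\mfm\oplus\mfm^*$}\label{subsec:double}
The space $W:=\mfm\oplus\mfm^*$ carries the Euclidean inner product induced by $g$, to which all norms and transposes refer. It also carries the neutral form $\eta(x+\xi,y+\zeta):=\xi(y)+\zeta(x)$. Let $\so(W)$ be the Lie algebra of $\eta$. It is closed under transposition, and we equip it with the inner product
\begin{equation*}
(\Psi,\Psi'):=\tfrac12\tr(\Psi^t\Psi')\,.
\end{equation*}
We regard $P\in\End(\mfm)$ and $b\in\Lambda^2\mfm^*$ as elements of $\so(W)$ via
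\begin{equation*}
P(x+\xi)=Px-\xi\circ P\,,\qquad b(x+\xi)=x\hook b\,.
\end{equation*}
Then $(P,P')=\tr(P^tP')$, $(b,b')=\langle b,b'\rangle$ and $(P,b)=0$. Every symmetric element of $\so(W)$ has the form $(P+b)^S$.

The bracket and $H$ combine to a three-form $c\in\Lambda^3W^*$, given by
\begin{equation}\label{eq:c}
c(x,y,\xi):=\xi([x,y]_\mfm)\,,\qquad c(x,y,z):=H(x,y,z)\,,\qquad c(\cdot,\xi,\zeta):=0\,,
\end{equation}
for $x,y,z\in\mfm$ and $\xi,\zeta\in\mfm^*$. The \emph{moment map} of a three-form $c$ on $W$ is the symmetric element $\mm(c)\in\so(W)$ with
\begin{equation*}
(\mm(c),\Psi)=\tfrac12\langle\Psi\cdot c,c\rangle\qquad\text{for all }\Psi\in\so(W)\,.
\end{equation*}
We will use several times that
\begin{equation}\label{eq:commutators}
([\Psi',\Psi],\Psi)=(\Psi',[\Psi,\Psi^t])\,,\qquad (\mm(c),[\Psi,\Psi^t])=\tfrac12|\Psi^t\cdot c|^2-\tfrac12|\Psi\cdot c|^2\,.
\end{equation}

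\begin{proposition}\label{pro:double}
For $c$ as in \eqref{eq:c}, we have $\mm(c)=(\MM-\frac14H^2-\partial H)^S$. If $D$ solves \eqref{eq:algebraic}, then $\Phi:=(D|_\mfm-\id_\mfm)-\partial H\in\so(W)$ satisfies
\begin{equation}\label{eq:double}
\mm(c)-\tfrac12B=\Phi^S\,,\qquad \Phi\cdot c=c\,,
\end{equation}
where $B$ is viewed as an element of $\End(\mfm)\subset\so(W)$.
\end{proposition}
\begin{proof}
Write $c=\mu+H$, where $\mu$ is the part coming from $[\cdot,\cdot]_\mfm$. An endomorphism $P$ acts on $\mu$ and $H$ separately. By the definitions of $\MM$ and $H^2$,
\begin{equation*}
\tfrac12\langle P\cdot\mu,\mu\rangle=\tr(\MM P)\,,\qquad \tfrac12\langle P\cdot H,H\rangle=-\tfrac14\tr(H^2P)\,.
\end{equation*}
For a two-form $b$, the form $b\cdot c$ vanishes if one of its arguments is in $\mfm^*$, and $(b\cdot c)(x,y,z)=-\sum_{\mathrm{cyc}}b(z,[x,y]_\mfm)$. So
\begin{equation}\label{eq:bc}
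b\cdot c=-db\,,
\end{equation}
and $(\mm(c),b)=-\frac12\langle\partial H,b\rangle$. This proves the formula for $\mm(c)$, and with it the first equation in \eqref{eq:double}. Next, $D\cdot\mu=0$, $\id_\mfm\cdot\mu=-\mu$ and $\id_\mfm\cdot H=-3H$. Therefore
\begin{equation*}
\Phi\cdot c=\mu+D\cdot H+3H+d\partial H=\mu+H\,.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
If $K$ is trivial and $y\perp[\mfg,\mfg]$, then \eqref{eq:Ric0} gives
\begin{equation*}
-\bigl(\Ric^0-\tfrac14H^2\bigr)(y,y)=\tr\bigl((\ad_y^S)^2\bigr)+\tfrac12|y\hook H|^2\,.
\end{equation*}
This is the sum of squares used in \cite[Theorem 3.1]{CFG}, where the generalised Einstein equation makes it vanish. In \eqref{eq:algebraic} the term $-\id$ prevents this. The task of the next section is to compensate for that term.
\end{remark}

\section{Reduction to the nilradical}\label{sec:reduction}
In this section we prove that $H$ is supported on the nilradical of an adapted group, and that the soliton equations split accordingly. The equations on the nilradical are the following:
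\begin{definition}\label{def:nilsoliton}
A \emph{generalised nilsoliton} is a nilpotent Lie algebra $\mfn$ with an inner product $g$ and a closed three-form $H$ such that $\partial H=0$ and such that
\begin{equation*}
D_0:=\id+\Ric_\mfn-\tfrac14H^2
\end{equation*}
is a derivation of $\mfn$ with $D_0\cdot H=-2H$.
\end{definition}

\begin{notation}
Let $(M,g,H)$ be an expanding soliton with an adapted group $G$, and let $D$ be as in Proposition \ref{pro:algebraic}(a). Let $\mfn$ be the nilradical of $\mfg$. It lies in the kernel of $B$, and hence in $\mfm$. Let $\mfh$ be the $g$-orthogonal complement of $\mfn$ in $\mfm$, with orthonormal basis $(y_i)$. We set $\mfu:=\mfk\oplus\mfh$ and $\theta(y):=\ad_y|_\mfn$ for $y\in\mfu$.
\end{notation}

\begin{theorem}\label{th:reduction}
In this situation the following hold:
\begin{enumerate}[(a)]
\item $\mfu$ is a reductive subalgebra of $\mfg$, and $y\hook H=0$ for all $y\in\mfh$.
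\item $(\mfn,g|_\mfn,H|_\mfn)$ is a generalised nilsoliton. Its derivation $D_0$ is positive definite and commutes with $\theta(\mfu)$.
\item For $y\in\mfh$, both $\theta(y)$ and $\theta(y)^t$ are derivations of $\mfn$ annihilating $H$, and
\begin{equation}\label{eq:base}
\sum_i[\theta(y_i),\theta(y_i)^t]=0\,,\qquad \Ric^0_\mfu(y,y)=-g(y,y)+\tr\bigl((\theta(y)^S)^2\bigr)\,.
\end{equation}
\item $D$ preserves $\mfu$, and $(D|_\mfn)^S=D_0$. The derivation of $\mfg$ which is zero on $\mfu$ and $D_0$ on $\mfn$ also solves \eqref{eq:algebraic}.
\end{enumerate}
\end{theorem}
The proof is given in Subsection \ref{subsec:proof}, after two preparatory steps.

\subsection{A weight on $\mfn\oplus\mfn^*$}
We apply the notation of Subsection \ref{subsec:double} to $W_\mfn:=\mfn\oplus\mfn^*$. For a symmetric $\beta\in\so(W_\mfn)$, let $\mfq_\beta$ be the sum of the eigenspaces of $\ad_\beta$ with non-negative eigenvalues. Let $L_\beta\subset\mathrm{SO}_0(W_\mfn)$ be the connected subgroup with Lie algebra
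\begin{equation*}
\mfl_\beta:=\{\Psi\in\so(W_\mfn)\mid[\beta,\Psi]=0,\ (\beta,\Psi)=0\}\,.
\end{equation*}
We need the theory of optimal destabilising directions of Kempf, Kirwan and Ness \cite{Ke,Ki,Ne}, in its version for real reductive groups \cite{HSS,BL1}. For our representation it says the following, where the usual stratum label has been divided by its squared norm.

\begin{theorem}[\cite{HSS,BL1}]\label{th:GIT}
Let $v\in\Lambda^3W_\mfn^*$ be non-zero, and suppose that $0$ lies in the closure of its $\mathrm{SO}_0(W_\mfn)$-orbit. Then there is a symmetric $\beta\in\so(W_\mfn)$, $\beta\neq0$, such that:
\begin{enumerate}[(i)]
\item $v$ is a sum of eigenvectors of $\beta$ with eigenvalues at least $1$,
\item if $v_1$ is the component of $v$ with eigenvalue $1$, then $0\notin\overline{L_\beta\cdot v_1}$,
\item every $\Psi\in\so(W_\mfn)$ with $\Psi\cdot v\in\bR v$ lies in $\mfq_\beta$.
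\end{enumerate}
\end{theorem}

Let $c_\mfn\in\Lambda^3W_\mfn^*$ be the form \eqref{eq:c} for $\mfn$ and the closed form $H|_\mfn$. Part (iii) of the next lemma adapts a positivity argument for nilsolitons from \cite{He,La1}.

\begin{lemma}\label{le:beta}
Suppose that $\Phi_\mfn\cdot c_\mfn=c_\mfn$ for some $\Phi_\mfn\in\so(W_\mfn)$. Then there is a symmetric $\beta\in\so(W_\mfn)$ such that:
\begin{enumerate}[(i)]
\item $c_\mfn$ is a sum of eigenvectors of $\beta$ with eigenvalues at least $1$,
\item if $\Psi\cdot c_\mfn=\kappa\,c_\mfn$ with $\kappa\in\bR$, then $\Psi\in\mfq_\beta$ and $(\Psi,\beta)=\kappa\,|\beta|^2$,
\item the eigenvalues of $\beta$ on $W_\mfn$ lie in the open interval $(-1,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $c_\mfn=0$, we take $\beta=0$. Otherwise $\exp(-t\Phi_\mfn)\cdot c_\mfn\to0$ as $t\to\infty$, and we take $\beta$ from Theorem \ref{th:GIT} with $v=c_\mfn$. This gives (i) and the first claim in (ii).

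For $\Psi$ as in (ii), let $\Psi_0$ be its component commuting with $\beta$. Comparing the components with eigenvalue $1$ gives $\Psi_0\cdot v_1=\kappa v_1$. Put $s:=(\Psi,\beta)/|\beta|^2$. Then $\Psi_0-s\beta$ lies in $\mfl_\beta$ and acts on $v_1$ as the scalar $\kappa-s$. Since $0\notin\overline{L_\beta\cdot v_1}$, we get $s=\kappa$.

For (iii), note that any three-form $w$ on $W_\mfn$ defines a bracket by $\eta([u,u']_w,\cdot)=w(u,u',\cdot)$. For $w=c_\mfn$ this is the $H$-twisted Dorfman bracket. It is a Lie bracket because $H|_\mfn$ is closed. It is nilpotent, being an extension of $\mfn$ by the coadjoint module. The forms $w$ with a nilpotent Lie bracket make up a closed cone which is invariant under $\mathrm{O}(W_\mfn)$. This cone contains $v_1=\lim_{t\to\infty}e^t\exp(-t\beta)\cdot c_\mfn$, and hence all of $\overline{L_\beta\cdot v_1}$.

Let $w\neq0$ be a point of minimal norm in $\overline{L_\beta\cdot v_1}$. Since $\beta\cdot w=w$, the element $\mm(w)$ commutes with $\beta$ and satisfies $(\mm(w),\beta)>0$. By minimality it is orthogonal to $\mfl_\beta$. After rescaling $w$, we thus have
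\begin{equation*}
\mm(w)=\beta\,,\qquad\beta\cdot w=w\,.
\end{equation*}
Let $u\in W_\mfn$ be a unit vector with $\beta u=tu$. The spectrum of $\beta\in\so(W_\mfn)$ is symmetric about $0$, so it suffices to show that $t>-1$. Put $\Gamma:=[u,\cdot]_w\in\so(W_\mfn)$. The Jacobi identity gives $\Gamma\cdot w=0$, and $\beta\cdot w=w$ gives $[\beta,\Gamma]=(1+t)\Gamma$. By \eqref{eq:commutators},
\begin{equation*}
(1+t)|\Gamma|^2=(\mm(w),[\Gamma,\Gamma^t])=\tfrac12|\Gamma^t\cdot w|^2\,.
\end{equation*}
Suppose that $t\leq-1$. Then $\Gamma^t\cdot w=0$, so $\Gamma^t$ is a derivation of the bracket. Hence $[\Gamma^t,\Gamma]=[\Gamma^tu,\cdot]_w$ is both nilpotent and symmetric, so it vanishes. Thus $\Gamma$ is normal and nilpotent, i.e.\ $\Gamma=0$ and $u\hook w=0$.

Let $u'$ be the unit vector with $\langle u',\cdot\rangle=\eta(u,\cdot)$. Then $\beta u'=-tu'$, and $T:=\langle u,\cdot\rangle u-\langle u',\cdot\rangle u'$ lies in $\so(W_\mfn)$. We obtain
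\begin{equation*}
t=(\beta,T)=\tfrac12\langle T\cdot w,w\rangle=\tfrac12|u'\hook w|^2-\tfrac12|u\hook w|^2\geq0\,,
\end{equation*}
which is a contradiction.
\end{proof}

\subsection{A sum of squares}
The splitting $\mfm=\mfh\oplus\mfn$ induces an orthogonal splitting
\begin{equation}\label{eq:splitting}
W=\mfh\oplus W_\mfn\oplus\mfh^*\,.
\end{equation}
As $\mfn$ is an ideal, $c(\xi,u,\cdot)=0$ for $\xi\in\mfh^*$ and $u\in W_\mfn\oplus\mfh^*$. So $c$ is an orthogonal sum
\begin{equation*}
c=c_\mfn+c_1+c_2+c_3+c_\mfh\,,
\end{equation*}
where $c_j$ has $j$ arguments in $\mfh$ and $3-j$ arguments in $W_\mfn$, and $c_\mfh$ has two arguments in $\mfh$ and one in $\mfh^*$. The form $c_3$ is $H|_\mfh$. The form $c_2$ consists of the $\mfn$-component of $[\mfh,\mfh]$ and of $H(\mfh,\mfh,\mfn)$. Finally,
\begin{equation*}
c_1(y,u,u')=\eta(\Theta(y)u,u')\,,\qquad\Theta(y):=\theta(y)+(y\hook H)|_\mfn\in\so(W_\mfn)\,,
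\end{equation*}
for $y\in\mfh$ and $u,u'\in W_\mfn$. With $\Theta_i:=\Theta(y_i)$, we have $|c_1|^2=\sum_i|\Theta_i|^2$.

The pullback of $H$ to $\mfg$ is closed, so Cartan's formula gives $\theta(y)\cdot H|_\mfn=d\bigl((y\hook H)|_\mfn\bigr)$. Since $\theta(y)$ is a derivation, \eqref{eq:bc} yields
\begin{equation}\label{eq:Theta}
\Theta(y)\cdot c_\mfn=0\,.
\end{equation}
The derivation $D$ preserves $\mfn$. Hence the element $\Phi$ of Proposition \ref{pro:double} preserves $\mfh^*$ and $W_\mfn\oplus\mfh^*$, i.e.\ it is block triangular with respect to \eqref{eq:splitting}. Let $\Phi_\mfn\in\so(W_\mfn)$ be its middle diagonal block. Restricting $\Phi\cdot c=c$ to $W_\mfn$ gives $\Phi_\mfn\cdot c_\mfn=c_\mfn$. So Lemma \ref{le:beta} provides an element $\beta$, and we define a symmetric element of $\so(W)$ by
\begin{equation*}
E:=\diag(-\id_\mfh,\ \beta,\ \id_{\mfh^*})\,.
\end{equation*}

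\begin{proposition}\label{pro:squares}
We have
\begin{equation}\label{eq:squares}
\begin{split}
0=2\,|\Phi^S-E|^2&+\langle\beta\cdot c_\mfn-c_\mfn,c_\mfn\rangle+\sum_i([\beta,\Theta_i],\Theta_i)\\
&+\langle E\cdot c_2-c_2,c_2\rangle+2\,|c_3|^2\,,
\end{split}
\end{equation}
and all terms on the right are non-negative. Consequently,
\begin{equation}\label{eq:vanishing}
\Phi^S=E\,,\qquad\beta\cdot c_\mfn=c_\mfn\,,\qquad[\beta,\Theta_i]=0\,,\qquad c_2=0\,,\qquad c_3=0\,.
\end{equation}
\end{proposition}
\begin{proof}
We pair the first equation in \eqref{eq:double} with $\Phi$ and with $E$. Since $B(Dx,x)=0$, we have $(B,\Phi)=-\tr B$. Since $B$ is supported on $\mfh$, we also have $(B,E)=-\tr B$. Using $\Phi\cdot c=c$, we get
\begin{equation}\label{eq:pairings}
|\Phi^S|^2=\tfrac12|c|^2+\tfrac12\tr B\,,\qquad(\Phi^S,E)=\tfrac12\langle E\cdot c,c\rangle+\tfrac12\tr B\,.
\end{equation}
We now compute $(\Phi^S,E)$ in a second way. A derivation maps the radical of $\mfg$ into $\mfn$, and it is traceless on the semisimple quotient. So $D$ is traceless on $\mfg/\mfn$. It is also traceless on $\mfk$, where it is skew-symmetric for the definite form $B$. Hence the $\mfh$-block of $D|_\mfm$ is traceless. Lemma \ref{le:beta}(ii) then gives
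\begin{equation*}
(\Phi^S,E)=(\Phi,E)=\dim\mfh+(\Phi_\mfn,\beta)=\dim\mfh+|\beta|^2=|E|^2\,.
\end{equation*}
Together with \eqref{eq:pairings}, this shows that
\begin{equation*}
|\Phi^S-E|^2=|\Phi^S|^2-(\Phi^S,E)=-\tfrac12\langle E\cdot c-c,c\rangle\,.
\end{equation*}
The element $E$ respects the five types of components of $c$. We have $E\cdot c_\mfh=c_\mfh$ and $E\cdot c_3=3c_3$, while $E\cdot c_1-c_1$ is obtained from $c_1$ by replacing $\Theta$ with $[\beta,\Theta]$. This proves \eqref{eq:squares}.

The second term in \eqref{eq:squares} is non-negative by Lemma \ref{le:beta}(i), and it vanishes only if $\beta\cdot c_\mfn=c_\mfn$. By \eqref{eq:Theta} and Lemma \ref{le:beta}(ii), each $\Theta_i$ lies in $\mfq_\beta$. So the third term is non-negative, and it vanishes only if $[\beta,\Theta_i]=0$ for all $i$. On forms of the type of $c_2$, the eigenvalues of $E$ are $2-t$, where $t$ runs over the eigenvalues of $\beta$ on $W_\mfn$. They exceed $1$ by Lemma \ref{le:beta}(iii). So the fourth term is positive unless $c_2=0$.
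\end{proof}

\subsection{Proof of the reduction}\label{subsec:proof}
\begin{proof}[Proof of Theorem \ref{th:reduction}]
Since $c_2=0$, we have $[\mfh,\mfh]\subset\mfu$. Moreover $[\mfk,\mfh]\subset\mfh$. So $\mfu$ is a subalgebra isomorphic to $\mfg/\mfn$, which is reductive.

By \eqref{eq:double} and \eqref{eq:vanishing}, we have $\mm(c)-\frac12B=E$. Pairing this with the elements of $\so(W_\mfn)$ and using \eqref{eq:commutators}, we find
\begin{equation*}
\mm(c_\mfn)+\Lambda=\beta\,,\qquad\Lambda:=\tfrac12\sum_i[\Theta_i,\Theta_i^t]\,.
\end{equation*}
We pair this equation with $\Lambda$. As $\beta$ commutes with the $\Theta_i$, we have $(\beta,\Lambda)=0$. By \eqref{eq:commutators} and \eqref{eq:Theta}, we arrive at a second sum of squares,
\begin{equation*}
\tfrac14\sum_i|\Theta_i^t\cdot c_\mfn|^2+|\Lambda|^2=0\,.
\end{equation*}
Hence $\Lambda=0$, $\Theta_i^t\cdot c_\mfn=0$ and $\mm(c_\mfn)=\beta$.

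The element $\id_\mfn\in\End(\mfn)\subset\so(W_\mfn)$ commutes with $\End(\mfn)$, and $[\id_\mfn,b]=-2b$ for every two-form $b$. Therefore
\begin{equation*}
0=(\id_\mfn,\Lambda)=\tfrac12\sum_i([\id_\mfn,\Theta_i],\Theta_i)=-\sum_i\bigl|(y_i\hook H)|_\mfn\bigr|^2\,.
\end{equation*}
Together with $c_2=c_3=0$, this gives $y\hook H=0$ for all $y\in\mfh$, and (a) is proved.

In particular $\Theta=\theta$ on $\mfh$. So $\theta(y)$ and $\theta(y)^t$ annihilate $c_\mfn$, which means that they are derivations annihilating $H$. The equation $\Lambda=0$ is the first equation in \eqref{eq:base}. The $\mfh$-block of $\mm(c)-\frac12B=E$ reads $(\Ric^0-\frac14H^2)(y,y)=-g(y,y)$. Since $H^2(y,y)=0$, Lemma \ref{le:semidirect} turns this into the second equation in \eqref{eq:base}. This proves (c).

Next, $\Phi$ is block triangular and $\Phi^S=E$ is block diagonal, so $\Phi$ is block diagonal. In particular $D$ preserves $\mfh$, and $\Phi_\mfn^S=\beta$. The skew-symmetric element $\Phi_\mfn-\beta$ annihilates $c_\mfn$, so it commutes with $\mm(c_\mfn)=\beta$. Thus $\Phi_\mfn$ is a normal operator. As it preserves $\mfn^*$, it also preserves the orthogonal complement $\mfn$. Hence the part $-\partial H$ of $\Phi$ vanishes, and $\beta=D_0-\id_\mfn$ with $D_0:=(D|_\mfn)^S$.

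By Proposition \ref{pro:double} applied to $\mfn$, the equations $\mm(c_\mfn)=\beta$ and $\beta\cdot c_\mfn=c_\mfn$ now say that $\mfn$ is a generalised nilsoliton with derivation $D_0$. It is positive definite by Lemma \ref{le:beta}(iii). It commutes with $\theta(\mfh)$ by \eqref{eq:vanishing}. It commutes with $\theta(\mfk)$ because $K$ preserves the bracket, the metric and the three-form of $\mfn$. This proves (b).

It follows that the extension of $D_0$ by zero on $\mfu$ is a derivation of $\mfg$. By $\Phi^S=E$, its restriction to $\mfm$ is $(D|_\mfm)^S$. So it solves the first equation in \eqref{eq:algebraic}. It solves the second because $\partial H=0$, $H$ is supported on $\mfn$ and $D_0\cdot H=-2H$. This proves (d).
\end{proof}

\section{Homogeneous expanding solitons are solvmanifolds}\label{sec:main}
We now come to the main results.

\begin{theorem}\label{th:main}
Every $n$-dimensional homogeneous expanding generalised Ricci soliton $(M,g,H)$ is diffeomorphic to $\bR^n$. Every adapted group, in particular the identity component of the symmetry group, contains a solvable Lie subgroup which acts simply transitively on $M$.
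\end{theorem}

To state the normal form, we need one more definition.
\begin{definition}
Let $(\mfn,g,H)$ be a generalised nilsoliton. Let $\mfa\subset\End(\mfn)$ be a vector space of symmetric derivations which annihilate $H$ and commute with each other and with $D_0$. Extend $g$ and $H$ to $\mfa\ltimes\mfn$ by
\begin{equation*}
g(\mfa,\mfn)=0\,,\qquad g(a,a)=\tr(a^2)\,,\qquad a\hook H=0\qquad\text{for all }a\in\mfa\,.
\end{equation*}
The simply connected Lie group of $\mfa\ltimes\mfn$, with the resulting left-invariant pair $(g,H)$, is called a \emph{standard extension} of $(\mfn,g,H)$. The case $\mfa=0$ is allowed.
\end{definition}

\begin{theorem}\label{th:class}
A triple $(M,g,H)$ is a homogeneous expanding generalised Ricci soliton with $\lambda=-1$ if and only if it is isomorphic to a standard extension of a generalised nilsoliton.
\end{theorem}
Here an isomorphism is an isometry which preserves the three-forms. For $H=0$ we recover the normal form of \cite{La2}.

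\subsection{The global splitting}
We keep the notation of Section \ref{sec:reduction}.
\begin{lemma}\label{le:global}
We have $G=U\ltimes N$, where $U$ and $N$ are the connected subgroups with Lie algebras $\mfu$ and $\mfn$. The group $N$ is simply connected and $K\subset U$. In particular, $M$ is diffeomorphic to $\mfn\times U/K$.
\end{lemma}
\begin{proof}
By Theorem \ref{th:reduction}(a), the universal cover of $G$ is $\tilde G=\tilde U\ltimes\tilde N$, and $\exp$ identifies $\mfn$ with $\tilde N$. By Theorem \ref{th:reduction}(d), the lifts of the automorphisms $\alpha_t$ of Proposition \ref{pro:algebraic} preserve both factors. They act on $\tilde N$ as $e^{tD}$. Since $(D|_\mfn)^S=D_0$ is positive definite, $|e^{tD}x|\to\infty$ as $t\to\infty$ for all $x\in\mfn\setminus\{0\}$.

The kernel of $\tilde G\to G$ is discrete and invariant under the $\alpha_t$, so it is fixed pointwise. Hence it lies in $\tilde U$, and $G=U\ltimes N$ with $N=\tilde N$. The set of $N$-components of the elements of $K$ is compact and invariant under the $\alpha_t$, so it is trivial. Thus $K\subset U$.
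\end{proof}

\subsection{An auxiliary Einstein manifold}
The three-form does not occur in \eqref{eq:base}. This allows us to use the solution of the Alekseevskii conjecture:
\begin{theorem}[B\"ohm--Lafuente \cite{BL2}]\label{th:BL}
A connected homogeneous Einstein manifold with negative scalar curvature is diffeomorphic to a Euclidean space.
\end{theorem}
The following lemma is a variant of the Einstein extensions in \cite{LL,HPW}.

\begin{lemma}\label{le:Einstein}
Let $L$ be a connected Lie group with reductive Lie algebra $\mfu$, and let $C$ be a compact subgroup with Lie algebra $\mfk$. Let $\mfh$ be an $\Ad(C)$-invariant complement of $\mfk$ with an invariant inner product $g$. Let $\rho$ be a representation of $L$ on a Euclidean space $V$ with $\rho(C)\subset\mathrm{O}(V)$. If the differential $\theta$ of $\rho$ satisfies \eqref{eq:base}, then $L/C$ is contractible.
\end{lemma}
\begin{proof}
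Adding a trivial summand to $V$ does not affect \eqref{eq:base}, so we may assume that $k:=\dim V\geq1$. The character $\chi:=\det\rho$ is positive, and it is trivial on $C$. On $V':=V\oplus\bR^2$ consider the representation
\begin{equation*}
\rho':=\chi^{-1/k}\rho\,\oplus\,\chi^{1/\sqrt{2k}}\,\oplus\,\chi^{-1/\sqrt{2k}}\,.
\end{equation*}
Its differential $\theta'$ is traceless. It still satisfies \eqref{eq:base}: the commutators are unchanged, and the amount $(\tr\theta(y))^2/k$ which is lost from $\tr((\theta(y)^S)^2)$ on $V$ is restored by the two characters.

Let $t\in\bR$ act on $V'$ by $e^t$, and let $a$ be the generator of this action. Consider the homogeneous space
\begin{equation*}
M':=\bigl((L\times\bR)\ltimes V'\bigr)/C\,,
\end{equation*}
where $V'$ is an Abelian group. We give it the invariant metric for which $\mfh\oplus\bR a\oplus V'$ is an orthogonal sum and $g(a,a)=\dim V'$. For $y\in\mfh$ and $s\in\bR$, Lemma \ref{le:semidirect} and \eqref{eq:base} give
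\begin{equation*}
\Ric^0(y+sa,y+sa)=\Ric^0_\mfu(y,y)-\tr\bigl((\theta'(y)^S+s\id)^2\bigr)=-g(y+sa,y+sa)\,,
\end{equation*}
as well as $\Ric^0(\cdot,V')=0$. Since $\mfu$ is unimodular and $\theta'$ is traceless, we have $Z=a$. So $\frac12\cL_Zg$ is $-g$ on $V'$ and zero on $\mfh\oplus\bR a$. Hence $\Ric=-g$ on $M'$. By Theorem \ref{th:BL}, the manifold $M'\cong V'\times\bR\times L/C$ is contractible, and so is $L/C$.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{le:adapted} there is an adapted group $G$, and we fix any such group. Theorem \ref{th:reduction}(c) and Lemma \ref{le:global} allow us to apply Lemma \ref{le:Einstein} to $(L,C)=(U,K)$ and $V=\mfn$. So $U/K$ is contractible, and hence so is $M$.

To find the solvable group, we apply Lemma \ref{le:Einstein} a second time, to the linear group $L:=\Ad_G(U)$ and $C:=\Ad_G(K)$. Here $L$ carries its Lie group structure as a quotient of $U$. Its Lie algebra is $\mfu$, because the centre of $\mfg$ lies in $\mfn$. As $L/C$ is contractible, $C$ is a maximal compact subgroup of $L$.

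Let $\mfz$ be the centre of $\mfu$, and let $[\mfu,\mfu]=\mfk_0\oplus\mfa_0\oplus\mfn_0$ be an Iwasawa decomposition, with the compact ideals contained in $\mfk_0$. A connected semisimple linear group has finite centre, so $\mfk_0$ generates a compact subgroup of $L$. After a conjugation, we may therefore assume that $\mfk_0\subset\mfk$. The projection of $\mfk$ to $[\mfu,\mfu]$ is compactly embedded and contains $\mfk_0$, so it equals $\mfk_0$. Hence $\mfk=\mfk_0\oplus(\mfk\cap\mfz)$. Choose a complement $\mfz'$ of $\mfk\cap\mfz$ in $\mfz$, and set
\begin{equation}\label{eq:s}
\mfb:=\mfz'\oplus\mfa_0\oplus\mfn_0\subset\mfu\,,\qquad\mfs:=\mfb\ltimes\mfn\,.
\end{equation}
Then $\mfs$ is a solvable subalgebra with $\mfg=\mfk\oplus\mfs$. The corresponding connected subgroup $S$ acts by isometries and has an open orbit, so it is transitive. The orbit map $S\to M$ is a covering of a simply connected manifold, and hence a diffeomorphism. Finally, a simply connected solvable Lie group of dimension $n$ is diffeomorphic to $\bR^n$.
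\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}]
Let $(M,g,H)$ be a homogeneous expanding soliton, and let $S$ be the group just constructed. The subalgebra $\mfs$ in \eqref{eq:s} is invariant under the second derivation in Theorem \ref{th:reduction}(d). By Proposition \ref{pro:algebraic}(b), the group $S$ is therefore adapted.

We now apply Theorem \ref{th:reduction} to $S$ in place of $G$, and from here on $\mfn$, $\mfh$ and $\theta$ refer to $\mfs$. The stabiliser is trivial and $\mfh\cong\mfs/\mfn$ is Abelian. So $\Ric^0_\mfu=0$, and \eqref{eq:base} gives $g(y,y)=\tr((\theta(y)^S)^2)$ for $y\in\mfh$. The operators $\theta_i:=\theta(y_i)$ commute. Hence \eqref{eq:base} also gives, for every $j$,
\begin{equation*}
0=\sum_i\tr\bigl([\theta_i,\theta_i^t][\theta_j,\theta_j^t]\bigr)=\sum_i\bigl(|[\theta_j^t,\theta_i]|^2-|[\theta_j,\theta_i]|^2\bigr)=\sum_i|[\theta_j^t,\theta_i]|^2\,.
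\end{equation*}
So all the operators $\theta(y)$ and $\theta(y)^t$ commute with each other. They are derivations which annihilate $H$ and commute with $D_0$. Thus $\mfa:=\{\theta(y)^S\mid y\in\mfh\}$ defines a standard extension of $\mfn$, and $y\mapsto\theta(y)^S$ is an isometry from $\mfh$ onto $\mfa$.

Identify $N\times\mfh$ with $S$ by $(p,y)\mapsto p\exp y$, and let $\sigma$ be the left Maurer--Cartan form of $N$. In these coordinates the metric and the three-form of $S$ are
\begin{equation*}
|dy|^2+|e^{-\theta(y)}\sigma|^2\qquad\text{and}\qquad H(\sigma,\sigma,\sigma)\,.
\end{equation*}
Since $\theta(y)$ is normal, $|e^{-\theta(y)}\sigma|=|e^{-\theta(y)^S}\sigma|$. So these expressions coincide with those for the standard extension by $\mfa$.

Conversely, consider a standard extension. The form $H$ is closed on $\mfa\ltimes\mfn$, because it is closed on $\mfn$ and annihilated by $\mfa$. It satisfies $\partial H=0$, because it is supported on the ideal $\mfn$ and satisfies this equation there. For $a\in\mfa$ and $x\in\mfn$, the endomorphism $a\ad_x$ of $\mfn$ lowers the descending central series, so it is traceless. By Lemma \ref{le:semidirect}, the operator $\Ric^0-\frac14H^2$ is therefore $-\id$ on $\mfa$ and $-\id+D_0$ on $\mfn$. So the derivation which is zero on $\mfa$ and $D_0$ on $\mfn$ solves \eqref{eq:algebraic}. Proposition \ref{pro:algebraic}(b) finishes the proof.
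\end{proof}

\section{Pluriclosed solitons and four-dimensional solitons}\label{sec:applications}

\subsection{The pluriclosed case}
Let $(M,J,g)$ be a Hermitian manifold whose fundamental form satisfies $dd^c\omega=0$, and let $\rho^B$ be its Bismut Ricci form. It is an \emph{expanding pluriclosed soliton} if
\begin{equation}\label{eq:pluriclosed}
(\rho^B)^{1,1}=\lambda\,\omega+\tfrac12\cL_Y\omega
\end{equation}
for some $\lambda<0$ and some real holomorphic vector field $Y$. Such solitons occur as long-time limits of the pluriclosed flow on solvable Lie groups \cite{AL}.

\begin{corollary}\label{co:pluriclosed}
An expanding pluriclosed soliton whose holomorphic isometries act transitively is a simply connected solvable Lie group with a left-invariant Hermitian structure. In particular, it is diffeomorphic to a Euclidean space.
\end{corollary}
\begin{proof}
Let $H$ be the Bismut torsion, which is $d^c\omega$ up to sign. By \cite{ST}, see also \cite[Chapter 9]{GS}, the variation $-(\rho^B)^{1,1}$ of $\omega$ induces on the pair $(g,H)$ the variation
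\begin{equation*}
\kappa\,\bigl(-2\Ric+\tfrac12H^2,\,-dd^*H\bigr)+\cL_\xi(g,H)\,.
\end{equation*}
Here $\kappa>0$ is a normalising constant and $\xi$ is a constant multiple of the Lee vector field. Since $Y$ is holomorphic and $H$ depends linearly on $\omega$, equation \eqref{eq:pluriclosed} shows that this variation equals $-\lambda(g,H)-\frac12\cL_Y(g,H)$. So \eqref{eq:soliton} holds with constant $\lambda/(2\kappa)<0$ and soliton field $X=(\xi+\frac12Y)/\kappa$.

Let $G$ be the identity component of the group of holomorphic isometries. For $x\in\mfg$, the field $[Y,x^*]$ is holomorphic, and it is Killing because $\cL_Yg$ is $G$-invariant. The field $\xi$ commutes with $x^*$. So $G$ is adapted, and Theorem \ref{th:main} gives a simply transitive solvable subgroup of $G$.
\end{proof}

\subsection{The four-dimensional case}
Solitons on nilpotent Lie groups of low dimension are classified in \cite{FLS1}, and solvable examples are studied in \cite{Mu}. Theorem \ref{th:class} determines all the remaining homogeneous possibilities.

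\begin{corollary}\label{co:4d}
Let $(M,g,H)$ be a homogeneous expanding soliton with $\lambda=-1$, $H\neq0$ and $\dim M\leq4$. Then it is isomorphic to a left-invariant pair on a simply connected Lie group. This group is either nilpotent, or its Lie algebra has an orthonormal basis $(e_1,\dots,e_4)$ for which one of the following holds:
\begin{enumerate}[(i)]
\item $H=\sqrt{2/3}\,e^{123}$ and $[e_4,e_i]=a_ie_i$ for $i=1,2,3$, where $\sum_ia_i=0$ and $\sum_ia_i^2=1$,
\item or $H=\pm\frac1{\sqrt2}\,e^{123}$ and $[e_1,e_2]=\frac1{\sqrt2}e_3$, $[e_4,e_1]=\frac1{\sqrt2}e_1$, $[e_4,e_2]=-\frac1{\sqrt2}e_2$.
\end{enumerate}
All brackets which are not listed, up to anti-symmetry, are zero. Conversely, (i) and (ii) define expanding solitons.
\end{corollary}
\begin{proof}
Consider a standard extension with $H\neq0$ and $\mfa\neq0$ in dimension at most four. Then $\dim\mfn=3$ and $\dim\mfa=1$. In a suitable orthonormal basis of $\mfn$, the only possibly non-zero bracket is $[e_1,e_2]=s\,e_3$ with $s\geq0$, and $H=h\,e^{123}$ with $h\neq0$. The form $H$ is closed with $\partial H=0$, and
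\begin{equation*}
D_0=\bigl(1-\tfrac12h^2\bigr)\id+\tfrac12s^2\diag(-1,-1,1)\,.
\end{equation*}
The condition $D_0\cdot H=-2H$ says that $\tr D_0=2$, i.e.\ $s^2+3h^2=2$. The condition $a\cdot H=0$ says that $\tr a=0$.

If $s=0$, then $h^2=2/3$, and $\mfa$ may be spanned by any non-zero traceless symmetric endomorphism. This gives (i). If $s>0$, then $D_0$ is a derivation if and only if $3s^2+h^2=2$, and so $s^2=h^2=1/2$. After a rotation of $e_1$ and $e_2$, a traceless symmetric derivation is then a multiple of $\diag(1,-1,0)$. This gives (ii).
\end{proof}

\begin{thebibliography}{CCZ2}

\bibitem[AL]{AL} R.~M. Arroyo and R.~A. Lafuente, \emph{The long-time behavior of the homogeneous pluriclosed flow}, Proc. Lond. Math. Soc. \textbf{119} (2019).

\bibitem[Be]{Be} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[BL1]{BL1} C.~B\"ohm and R.~A. Lafuente, \emph{Real geometric invariant theory}, in: Differential Geometry in the Large, London Math. Soc. Lecture Note Ser. \textbf{463}, Cambridge University Press.

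\bibitem[BL2]{BL2} C.~B\"ohm and R.~A. Lafuente, \emph{Non-compact Einstein manifolds with symmetry}, J. Amer. Math. Soc. \textbf{36} (2023).

\bibitem[CCZ1]{CCZ1} H.~Chen, Z.~Chen and F.~Zhu, \emph{Harmonicity and existence of algebraic generalized Ricci solitons}, arXiv:2609.16029.

\bibitem[CCZ2]{CCZ2} H.~Chen, Z.~Chen and F.~Zhu, \emph{Harmonic torsion of algebraic generalized Ricci solitons and the structure of solvable extensions}, arXiv:2610.08859.

\bibitem[CFG]{CFG} V.~Cort\'es, M.~Freibert and M.~Galdeano, \emph{Generalised Einstein metrics on Lie groups}, arXiv preprint, July 2024.

\bibitem[FLS1]{FLS1} E.~Fusi, R.~A. Lafuente and J.~Stanfield, \emph{The homogeneous generalized Ricci flow}, to appear in Selecta Math.

\bibitem[FLS2]{FLS2} E.~Fusi, R.~A. Lafuente and J.~Stanfield, \emph{Homogeneous generalized Ricci flows II}, arXiv:2608.25619.

\bibitem[GS]{GS} M.~Garcia-Fernandez and J.~Streets, \emph{Generalized Ricci flow}, University Lecture Series \textbf{76}, Amer. Math. Soc., 2021.

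\bibitem[HPW]{HPW} C.~He, P.~Petersen and W.~Wylie, \emph{Warped product Einstein metrics on homogeneous spaces and homogeneous Ricci solitons}, J. Reine Angew. Math. \textbf{707} (2015).

\bibitem[He]{He} J.~Heber, \emph{Noncompact homogeneous Einstein spaces}, Invent. Math. \textbf{133} (1998).

\bibitem[HSS]{HSS} P.~Heinzner, G.~W. Schwarz and H.~St\"otzel, \emph{Stratifications with respect to actions of real reductive groups}, Compos. Math. \textbf{144} (2008).

\bibitem[J]{J} M.~Jablonski, \emph{Homogeneous Ricci solitons}, J. Reine Angew. Math. \textbf{699} (2015).

\bibitem[Ke]{Ke} G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).

\bibitem[Ki]{Ki} F.~C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[LL]{LL} R.~Lafuente and J.~Lauret, \emph{Structure of homogeneous Ricci solitons and the Alekseevskii conjecture}, J. Differential Geom. \textbf{98} (2014).

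\bibitem[La1]{La1} J.~Lauret, \emph{Einstein solvmanifolds are standard}, Ann. of Math. \textbf{172} (2010).

\bibitem[La2]{La2} J.~Lauret, \emph{Ricci soliton solvmanifolds}, J. Reine Angew. Math. \textbf{650} (2011).

\bibitem[LW]{LW} J.~Lauret and C.~Will, \emph{Bismut Ricci flat generalized metrics on compact homogeneous spaces (including a corrigendum)}, arXiv:2301.02335.

\bibitem[Mu]{Mu} L.~Mucciante, \emph{Solvable algebraic generalized Ricci solitons in low dimensions}, arXiv:2610.01608.

\bibitem[Ne]{Ne} L.~Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. \textbf{106} (1984).

\bibitem[PR1]{PR1} F.~Podest\`a and A.~Raffero, \emph{Bismut Ricci flat manifolds with symmetries}, arXiv:2202.00417.

\bibitem[PR2]{PR2} F.~Podest\`a and A.~Raffero, \emph{Three-dimensional positively curved generalized Ricci solitons with $\mathrm{SO}(3)$-symmetries}, Adv. Math. (2025).

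\bibitem[SV]{SV} P.~\v{S}evera and F.~Valach, \emph{Ricci flow, Courant algebroids, and renormalization of Poisson--Lie T-duality}, Lett. Math. Phys. \textbf{107} (2017).

\bibitem[ST]{ST} J.~Streets and G.~Tian, \emph{Generalized K\"ahler geometry and the pluriclosed flow}, Nuclear Phys. B \textbf{858} (2012).

\end{thebibliography}

\end{document}
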